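\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title{Nearly neighbourly families of standard boxes\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{theorem}[proposition]{\sc Theorem}
\newtheorem{corollary}[proposition]{\sc Corollary}
\newtheorem{exa}{\sc Example}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}
\newenvironment{proof}{\noindent\textit{Proof.\ \ }}{\hfill$\square$\medskip}
\newcommand{\fa}[1]{\mathscr{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
A nearly neighbourly family of standard boxes in $\R^n$ is shown to have fewer than $3^n$ members; the previous estimate was of order $4^n$. The bound extends to arbitrary parallelepipeds, and on the $n$-dimensional torus $3^n$ is the exact maximum. Families with at least $\frac34\cdot 2.3116^n$ members are constructed in $\R^n$. They are exponentially larger than the products of extremal three-dimensional families. Dimension four is considered separately.
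\end{abstract}

\section{Introduction}

By a \textit{standard box} in $\R^n$ we mean a set $I=I_1\times\cdots\times I_n$ whose factors are compact intervals of positive length. Boxes $I$ and $J$ are \textit{adjacent in the $i$-th coordinate} if $I_i\cap J_i$ is a single point, and \textit{adjacent} if this happens for some $i$. Following Bojarski, Kisielewicz and Przes{\l}awski \cite{BKP}, we write $\fa I^n$ for the resulting graph, call its cliques \textit{nearly neighbourly} families, and denote by $b_n$ the largest cardinality of a clique.

Our aim is to improve, by exponential factors, both known estimates of $b_n$. We prove (Corollary \ref{upper} and Theorem \ref{lower}) that for every $n\ge1$
\begin{equation}\label{main}
\frac34\,\kappa^n\le b_n<3^n,\qquad\text{where}\quad
\kappa=\left(\frac{13+\sqrt{137}}2\right)^{1/3}=2.3116\ldots
\end{equation}
The corresponding problem on the torus is solved completely: the maximum is $3^n$ (Theorem \ref{torus}). In $\R^n$ the exact rate of growth remains undetermined.

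Obviously $b_1=2$. The value $b_2=5$ was found by Simon (see \cite{Simon} and \cite[Section 2]{BKP}). The main theorem of \cite{BKP}, obtained with the aid of a computer, is $b_3=12$. The same paper contains the inequalities $b_n\le4b_{n-1}-3$ for $n\ge 2$, and $b_{k+l}\ge b_kb_l$. Together they give
\begin{equation}\label{old}
12^{\lfloor n/3\rfloor}\le b_n\le\frac{11}{64}\,4^n+1\qquad(n\ge3).
\end{equation}
The base of the lower estimate is $12^{1/3}=2.2894\ldots$. We are not aware of any later improvement of (\ref{old}). The work on $k$-neighbourly boxes \cite{Alon,AGKP} concerns a different problem, in which every two boxes have to intersect.

The base $4$ comes from a general result. A family of $n$-dimensional convex polytopes in $\R^n$ is called nearly neighbourly when any two members lie on opposite sides of some hyperplane containing a facet of each. For standard boxes this is the notion defined above. The counting argument of Perles \cite{Perles} shows that such a family has at most $2^m$ members if no member has more than $m$ facets; see \cite[Section 1]{BKP} for the history and \cite{KP} for a refinement in the case of simplices. In that argument two parallel facets contribute the factor $4$. We show that they need contribute only $3$ (Theorem \ref{weighted}).

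Our tools come from zero-error information theory. The graph $\fa I^1$ is an infinite shift graph, and $\fa I^n$ is its $n$-th disjunctive power, so the growth rate of $b_n$ is a Shannon capacity. Section \ref{sec-upper} applies Lov\'asz's method of orthogonal representations \cite{Lovasz} to the usual incidence vectors of directed edges. Section \ref{sec-lower} combines reflections with Shannon's five-word code for the pentagon \cite{Shannon}. The idea of enlarging a Cartesian product by rearranging a part of it, and of iterating this step, is also used in recent constructions for odd cycles \cite{IRCR,BPZ}. In Section \ref{sec-four} the estimates $25\le b_4\le45$, which follow from \cite{BKP}, are replaced by $27\le b_4\le41$. The computer-assisted inequality $b_3\le12$ is used only in that section.

Two families of boxes are said to be \textit{joined} if every member of the first is adjacent to every member of the second. No box is adjacent to itself, so joined families are disjoint. For $\fa C\subset\fa I^k$ and $\fa D\subset\fa I^l$ we put $\fa C\times\fa D=\{I\times J\colon I\in\fa C,\ J\in\fa D\}$. The product of two cliques is a clique.

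\section{Orthogonality. An upper bound for polytopes with parallel facets}\label{sec-upper}

The following lemma is the argument of \cite{Lovasz} in a weighted form.

\begin{lemma}\label{bessel}
Let $e$ be a unit vector of a real inner product space $H$, and let $\fa P$ be a finite set. Suppose that vectors $u_1(P),\ldots,u_k(P)\in H$ are assigned to every $P\in\fa P$ so that
\begin{itemize}
\item[$(1)$] $\langle u_j(P),e\rangle=1$ for all $j$ and $P$;
\item[$(2)$] for any distinct $P,Q\in\fa P$ there is $j$ with $\langle u_j(P),u_j(Q)\rangle=0$.
\end{itemize}
Put $w(P)=\prod_{j=1}^k\|u_j(P)\|^{-2}$. Then $\sum_Pw(P)\le1$. If equality holds, then $\sum_Pw(P)u_1(P)=e$.
\end{lemma}

\begin{proof}
Let $u(P)=u_1(P)\otimes\cdots\otimes u_k(P)$. By (2), these vectors are pairwise orthogonal. Moreover, $\|u(P)\|^2=1/w(P)$, and $\langle u(P),e^{\otimes k}\rangle=1$ by (1). Hence the orthogonal projection of the unit vector $e^{\otimes k}$ onto their span is $\sum_Pw(P)u(P)$, and its squared length is $\sum_Pw(P)$. This gives the inequality. In the case of equality, $\sum_Pw(P)u(P)=e^{\otimes k}$. Applying the functional $\langle\,\cdot\,,e\rangle$ to each of the last $k-1$ tensor factors, we obtain the final assertion.
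\end{proof}

For an $n$-dimensional convex polytope $P\subset\R^n$, let $p(P)$ be the number of pairs of parallel facets of $P$, and $s(P)$ the number of facets parallel to no other facet. Thus $P$ has $s(P)+2p(P)$ facets.

\begin{theorem}\label{weighted}
If $\fa P$ is a finite nearly neighbourly family of $n$-dimensional convex polytopes in $\R^n$, then
$$
\sum_{P\in\fa P}2^{-s(P)}\,3^{-p(P)}\le1.
$$
The inequality is strict if $s(P)=0$ for every $P\in\fa P$.
\end{theorem}

\begin{proof}
We may assume that $\fa P$ is non-empty. Choose one unit normal vector for each parallel class of the facets occurring in $\fa P$, and call these vectors $\nu_1,\ldots,\nu_k$. The functional $\langle\nu_j,\cdot\,\rangle$ maps $P$ onto an interval $[\ell_j(P),r_j(P)]$ of positive length. Set $\delta_j(P)=1$ if the face on which it attains its minimum is a facet of $P$, and $\delta_j(P)=0$ otherwise. Define $\varepsilon_j(P)$ in the same way for the maximum.

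Let $H$ be the space of finite linear combinations of orthonormal vectors $e$ and $e_x$, $x\in\R$. Put
$$
u_j(P)=e-\delta_j(P)\,e_{\ell_j(P)}+\varepsilon_j(P)\,e_{r_j(P)}.
$$
Condition (1) of Lemma \ref{bessel} is clear. The number $\|u_j(P)\|^2$ exceeds by one the number of facets of $P$ normal to $\nu_j$. Therefore $w(P)=2^{-s(P)}3^{-p(P)}$.

Let $P\ne Q$. A hyperplane that separates them and contains a facet of each has an equation $\langle\nu_j,\cdot\,\rangle=x$. Interchanging $P$ and $Q$ if necessary, we have
$$
\ell_j(P)<r_j(P)=x=\ell_j(Q)<r_j(Q),\qquad\varepsilon_j(P)=\delta_j(Q)=1.
$$
The only basis vectors occurring in both $u_j(P)$ and $u_j(Q)$ are $e$ and $e_x$, and the latter occurs with opposite signs. Thus $\langle u_j(P),u_j(Q)\rangle=1-1=0$, and the lemma yields the inequality.

Suppose now that $s(P)=0$ for all $P$, so that $\delta_1(P)=\varepsilon_1(P)$. Let $x$ be the largest of the numbers $r_1(P)$ with $\varepsilon_1(P)=1$. If $\delta_1(P)=1$, then $\ell_1(P)<r_1(P)\le x$. So the coefficient of $e_x$ in $u_1(P)$ is non-negative for every $P$, and it is positive for at least one. Consequently $\sum_Pw(P)u_1(P)\ne e$, and equality is impossible.
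\end{proof}

A centrally symmetric polytope $P$ has $s(P)=0$. Applying the theorem to finite subfamilies, we get

\begin{corollary}\label{upper}
A nearly neighbourly family of centrally symmetric polytopes, each with at most $m$ facets, has fewer than $3^{m/2}$ members. In particular, a nearly neighbourly family of parallelepipeds in $\R^n$, in arbitrary positions, has fewer than $3^n$ members, and
$$
b_n\le3^n-1.
$$
\end{corollary}

This is better than (\ref{old}) for every $n\ge7$.

Let us pass to the torus $(\R/\Z)^n$. An \textit{arc} is the image in $\R/\Z$ of an interval $[\ell,r]$ with $0<r-\ell<1$. The images of $\ell$ and $r$ are its initial and terminal points. A standard box on the torus is a product of $n$ arcs. Adjacency and nearly neighbourly families are defined as in $\R^n$.

\begin{theorem}\label{torus}
The maximum cardinality of a nearly neighbourly family of standard boxes in $(\R/\Z)^n$ is $3^n$.
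\end{theorem}

\begin{proof}
Any two of the arcs $[0,\frac13]$, $[\frac13,\frac23]$, $[\frac23,1]$ have exactly one point in common. Their $3^n$ products therefore form a nearly neighbourly family.

For the converse take orthonormal vectors $e$ and $e_x$, $x\in\R/\Z$. For a box $I$ put $u_j(I)=e-e_\ell+e_r$, where $\ell$ and $r$ are the initial and terminal points of $I_j$. If $I_j\cap J_j$ is a single point, then this point is terminal for one arc and initial for the other, and the arcs share no further endpoint. Hence $\langle u_j(I),u_j(J)\rangle=0$. Lemma \ref{bessel} applies with $w(I)=3^{-n}$.
\end{proof}

\section{Reflections. Twisted products of cliques}\label{sec-lower}

Let $\fa C\subset\fa I^k$ be a non-empty clique. A \textit{wall} of $\fa C$ is a hyperplane spanned by a facet of the smallest standard box containing all members of $\fa C$. The members that meet a wall form its \textit{rim}. A rim is never empty.

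Fix a wall with rim $\fa T$, and let $\rho$ be the reflection in this wall. We define five families, indexed by $\Z_5$:
$$
\fa C^0=\fa C\setminus\fa T,\quad
\fa C^1=\fa T,\quad
\fa C^2=\rho(\fa T),\quad
\fa C^3=\rho(\fa C\setminus\fa T),\quad
\fa C^4=\{I\cup\rho(I)\colon I\in\fa T\}.
$$

\begin{lemma}\label{pentagon}
For every $r\in\Z_5$, the family $\fa C^r$ is a (possibly empty) clique in $\fa I^k$, and it is joined to $\fa C^{r+1}$. Moreover, $|\fa C^4|=|\fa T|$.
\end{lemma}

\begin{proof}
We may assume that the wall is $x_1=0$ and that $\fa C$ lies in the half-space $x_1\le0$. If $I\in\fa T$, then $I_1=[c,0]$ for some $c<0$, and $I\cup\rho(I)$ arises from $I$ by replacing this factor with $[c,-c]$. Distinct members of $\fa T$ are not adjacent in the first coordinate, so they are adjacent in another one. It follows that $\fa C^4$ is a clique of cardinality $|\fa T|$.

The families $\fa C^0$, $\fa C^1$ partition the clique $\fa C$, and $\fa C^2$, $\fa C^3$ partition the clique $\rho(\fa C)$. The families $\fa C^1$ and $\fa C^2$ are joined because intervals $[c,0]$ and $[0,d]$ meet in one point.

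Next let $I\in\fa T$, $I_1=[c,0]$, and $J\in\fa C^0$. If $I$ and $J$ are adjacent in a coordinate other than the first, then so are $I\cup\rho(I)$ and $J$. Otherwise they are adjacent in the first coordinate. As $J_1\subset(-\infty,0)$, the right endpoint of $J_1$ is then $c$, and $J_1\cap[c,-c]=\{c\}$. Thus $\fa C^4$ is joined to $\fa C^0$. Applying $\rho$, we see that it is joined to $\fa C^3$ as well.
\end{proof}

Let $\fa D\subset\fa I^l$ be another non-empty clique with a distinguished wall, and let $\fa U$ be the rim of this wall. The \textit{twisted product} of $\fa C$ and $\fa D$ is the family
$$
\fa C\diamond\fa D=\bigcup_{r\in\Z_5}\fa C^r\times\fa D^{2r}.
$$

\begin{proposition}\label{twisted}
The twisted product is a clique in $\fa I^{k+l}$, and
$$
|\fa C\diamond\fa D|=|\fa C||\fa D|+|\fa T||\fa U|.
$$
Let $W$ be a wall of $\fa D$ not parallel to the distinguished one, and let $\fa V$ be its rim. Then $\R^k\times W$ is a wall of $\fa C\diamond\fa D$, and its rim has $|\fa C||\fa V|+|\fa T||\fa U\cap\fa V|$ members.
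\end{proposition}

\begin{proof}
By Lemma \ref{pentagon}, each of the five products is a clique. For distinct $r,r'\in\Z_5$, either $r-r'=\pm1$ or $2r-2r'=\pm1$. So either $\fa C^r$ is joined to $\fa C^{r'}$, or $\fa D^{2r}$ is joined to $\fa D^{2r'}$. Hence the five products are pairwise joined. They are therefore disjoint, and their union is a clique.

We count its members according to the box $J\in\fa D$ from which the second factor is derived. A box $J\notin\fa U$ gives one member of each of $\fa D^0$ and $\fa D^3$. These are multiplied by $\fa C^0$ and $\fa C^4$, which yields $|\fa C|$ boxes. A box $J\in\fa U$ gives one member of each of $\fa D^1$, $\fa D^2$ and $\fa D^4$. These are multiplied by $\fa C^3$, $\fa C^1$ and $\fa C^2$, which yields $|\fa C|+|\fa T|$ boxes. Summation over $J\in\fa D$ proves the first formula.

Every box derived from $J$ has the same factor as $J$ in the coordinate normal to $W$. Thus $\R^k\times W$ is a wall, and its rim consists of the boxes derived from members of $\fa V$. Summation over $J\in\fa V$ proves the second formula.
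\end{proof}

\begin{corollary}\label{strict}
For all $k,l\ge1$ one has $b_{k+l}\ge b_kb_l+1$.
\end{corollary}

To iterate the construction we need a clique with two large rims.

\begin{example}\label{twelve}
Let $\fa E\subset\fa I^3$ consist of the boxes
$$
\begin{array}{ll}
E^1=[0,1]\times[3,4]\times[1,4],\quad&E^2=[0,1]\times[4,5]\times[2,4],\\[2pt]
E^3=[1,2]\times[3,4]\times[1,3],&E^4=[1,2]\times[4,5]\times[2,3],
\end{array}
$$
and of the eight boxes obtained from them by cyclic permutations of the factors. This is the $12$-clique of \cite[Example 1]{BKP}. Its circumscribed box is $[0,5]^3$. The wall $x_1=0$ has the rim $\{E^1,E^2\}$, and the wall $x_2=5$ has the rim $\{E^2,E^4\}$.
\end{example}

\begin{theorem}\label{lower}
Let $\kappa$ be as in $(\ref{main})$. Then for every $n\ge1$
$$
b_n\ge\frac34\,\kappa^n.
$$
\end{theorem}

\begin{proof}
Call a pair $(a,t)$ \textit{attainable} in dimension $n$ if some clique in $\fa I^n$ has $a$ members and a rim of cardinality $t$. Apply Proposition \ref{twisted} with $\fa D=\fa E$ and the two walls of Example \ref{twelve}. Here $|\fa U|=|\fa V|=2$ and $|\fa U\cap\fa V|=1$. So if $(a,t)$ is attainable in dimension $n$, then
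$$
(a',t')=(12a+2t,\ 2a+t)
$$
is attainable in dimension $n+3$.

The number $\mu=\kappa^3$ satisfies $(\mu-12)(\mu-1)=4$. Put $\tau=(\mu-12)/2=0.176\ldots$. Then $12+2\tau=\mu$ and $2+\tau=\mu\tau$, whence
\begin{equation}\label{step}
a'+\tau t'=\kappa^3(a+\tau t).
\end{equation}
In dimensions $1$, $2$, $3$ there are cliques of cardinality $2$, $5$, $12$, respectively, and their rims are non-empty. As $\kappa<2.32$, in each of these cases $a+\tau t\ge0.9\,\kappa^n$. By (\ref{step}), a pair satisfying this inequality is attainable in every dimension $n$. Finally, $t\le a$ and $\tau<0.2$, so that $1.2\,a\ge0.9\,\kappa^n$.
\end{proof}

For instance, $b_6\ge148$ and $b_9\ge1828$, while ordinary products give $144$ and $1728$. The twisted product of a $5$-clique in $\fa I^2$ with $\fa E$ shows that $b_5\ge62$.

\section{Cliques in $\fa I^4$}\label{sec-four}

In dimension four both estimates can be sharpened by direct arguments.

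\begin{proposition}
$27\le b_4\le41$.
\end{proposition}

\begin{proof}
The rectangles
$$
[-1,0]\times[-2,-1],\quad[-2,-1]\times[-2,0],\quad[-3,-2]\times[-1,0],\quad[-2,0]\times[-3,-2]
$$
form a clique $\fa B$: consecutive ones are adjacent in the first coordinate, and the remaining three pairs in the second. Each of them has a factor with right endpoint $0$, so each is adjacent to every rectangle $[0,c]\times[0,d]$.

Let $v$ be a vertex of the square $Q=[0,2]^2$. Using reflections in the lines $x_1=1$ and $x_2=1$, move the origin to $v$, and let $\fa B_v$ be the image of $\fa B$. This is a $4$-clique whose members are adjacent to every standard box that lies in $Q$ and contains $v$.

The table lists the intervals $K$ occurring as first factors in $\fa E$, together with their multiplicities, and assigns to each of them a clique $\fa F(K)\subset\fa I^2$.
$$
\begin{array}{|c|c|c||c|c|c|}\hline
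K&\text{mult.}&\fa F(K)&K&\text{mult.}&\fa F(K)\\\hline
{[0,1]}&2&\fa B_{(2,0)}&[2,3]&1&\fa B_{(0,0)}\\
{[1,2]}&2&\{[0,2]\times[0,1]\}&[2,4]&1&\{[0,2]\times[1,2]\}\\
{[1,3]}&1&\{[1,2]\times[0,2]\}&[3,4]&2&\{[0,1]\times[0,2]\}\\
{[1,4]}&1&\{Q\}&[4,5]&2&\fa B_{(0,2)}\\\hline
\end{array}
$$
We check that adjacent intervals receive joined cliques. The rectangles assigned to $[1,2]$, $[1,3]$, $[1,4]$ contain $(2,0)$, which settles the pairs meeting at $1$. Those assigned to $[1,4]$, $[2,4]$, $[3,4]$ contain $(0,2)$, which settles the pairs meeting at $4$. The rectangles assigned to $[1,2]$ and $[3,4]$ contain $(0,0)$, and are adjacent to those assigned to $[2,4]$ and $[1,3]$, respectively. This settles the pairs meeting at $2$ and at $3$. Consequently,
$$
\{J\times I_2\times I_3\colon I\in\fa E,\ J\in\fa F(I_1)\}
$$
is a clique in $\fa I^4$. It has $8+2+1+1+4+1+2+8=27$ members.

Suppose now that $\fa C\subset\fa I^4$ is a clique with $42$ members. Regard the intervals $I_1$, $I\in\fa C$, as the edges of a multigraph on their endpoints. In a proper vertex colouring with the fewest colours, any two colour classes are connected by an edge. Since $\binom{10}2>42$, nine colours suffice. Choose four of the nine colours uniformly at random, and mark the endpoints of these colours. Then mark the least endpoint and unmark the greatest one.

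Call $I\in\fa C$ \textit{good} if the left endpoint of $I_1$ is marked and the right one is not. Every box is good with probability at least $\frac49\cdot\frac58=\frac5{18}$. Fix a box whose first factor contains the least endpoint, and a box whose first factor contains the greatest one. They are good with probabilities at least $\frac59$ and $\frac49$, respectively; if they coincide, this box is always good. The expected number of good boxes is therefore at least $1+40\cdot\frac5{18}>12$. No two good boxes are adjacent in the first coordinate. Deleting this coordinate from the good boxes, we obtain for some choice of colours a $13$-clique in $\fa I^3$. This contradicts the equality $b_3=12$ of \cite{BKP}.
\end{proof}

The inequality $b_n\le4b_{n-1}-3$ of \cite{BKP} now gives $b_5\le161$ and $b_6\le641$. Together with Corollary \ref{upper}, this improves the upper estimate in (\ref{old}) for every $n\ge4$.

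\section{Concluding remarks}

The sequence $b_n$ is supermultiplicative, so by Fekete's lemma the limit $\beta=\lim b_n^{1/n}$ exists and equals $\sup_n b_n^{1/n}$. From (\ref{main}) we obtain
$$
2.3116<\beta\le3.
$$
We have not been able to find $\beta$, or even to decide whether $\beta=3$. Two facts restrict the possible approaches. By Corollary \ref{strict}, $b_n^2<b_{2n}\le\beta^{2n}$, so the supremum is attained in no dimension, and the Cartesian powers of a single clique never have the optimal rate of growth. By Theorem \ref{torus}, a proof of $\beta<3$ would have to use a property of intervals that fails for arcs of a circle.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Neighborly families of boxes and bipartite coverings, in: \textit{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 27--31.

\bibitem{AGKP} N. Alon, J. Grytczuk, A. P. Kisielewicz and K. Przes{\l}awski, New bounds on the maximum number of neighborly boxes in $\R^d$, \textit{European J. Combin.} 114 (2023); arXiv:2212.05133.

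\bibitem{BKP} J. Bojarski, A. P. Kisielewicz and K. Przes{\l}awski, Nearly neighbourly families of standard boxes, arXiv:1607.08195.

\bibitem{BPZ} P. Buys, S. Polak and J. Zuiddam, Lean-verified lower bounds for the Shannon capacity of odd cycles, arXiv:2607.29681.

\bibitem{IRCR} N. Itty, C. D. Rosin, C. Carstensen and D. Reichman, Improved lower bounds for the Shannon capacity of odd cycles, arXiv:2607.21517.

\bibitem{KP} A. P. Kisielewicz and K. Przes{\l}awski, No more than $2^{d+1}-2$ nearly neighbourly simplices in $\R^d$, arXiv:1912.13176.

\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \textit{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{Perles} M. A. Perles, At most $2^{d+1}$ neighborly simplices in $E^d$, \textit{Ann. Discrete Math.} 20 (1984), 253--254.

\bibitem{Shannon} C. E. Shannon, The zero error capacity of a noisy channel, \textit{IRE Trans. Inform. Theory} 2 (1956), 8--19.

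\bibitem{Simon} J. D. Simon, \textit{Bounds on the cardinalities of nearly neighborly and neighborly families of polytopes}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1989.

\end{thebibliography}
\end{document}
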